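\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\ws}{\mathrm{ws}}
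\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[A short proof of mixed Ax--Schanuel]{A short proof of the Ax--Schanuel theorem for variations of mixed Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ax--Schanuel theorem for all admissible variations of mixed Hodge structures. It is a dimension count in one tangent space, and it needs no o-minimality, no differential Galois theory and no period torsor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper derives the Ax--Schanuel theorem for mixed period maps from classical Hodge theory, the constant rank theorem, and a lemma on orbits of linear algebraic groups.

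Fix a smooth connected complex quasi-projective variety $S$ carrying an admissible graded-polarized variation of integral mixed Hodge structures. Write $\cM$ for the classifying space of the fibers; it is an open subset of an algebraic variety $\cM^\vee$. Write $[\Phi]\colon S\to\Gamma\backslash\cM$ for the period map, with $\Gamma$ arithmetic. The theorem concerns the analytic subset $\Delta$ of $S\times\cM$ defined by the cartesian square
\[
\xymatrix{
\Delta \ar[r]^-{p_{\cM}} \ar[d]_-{p_S} & \cM \ar[d] \\
S \ar[r]^-{[\Phi]} & \Gamma\backslash\cM .
}
\]
Weak Mumford--Tate domains are recalled in Definition~\ref{DefWMT}.

\begin{thm}[Gao--Klingler \cite{GK}, Chiu \cite{Chiu1}]\label{ThmAS}
Every irreducible complex analytic subset $\sZ$ of $\Delta$ satisfies
\[
\dim\sZ^{\Zar}-\dim\sZ\ \ge\ \dim p_{\cM}(\sZ)^{\ws}.
\]
Here the Zariski closure $\sZ^{\Zar}$ is formed in $S\times\cM^\vee$, and $p_{\cM}(\sZ)^{\ws}$ stands for the smallest weak Mumford--Tate domain that contains $p_{\cM}(\sZ)$.
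\end{thm}

We shall exhibit a weak Mumford--Tate domain which contains $p_{\cM}(\sZ)$ and has dimension at most $\dim\sZ^{\Zar}-\dim\sZ$. The statement presupposes that a smallest such domain exists. This plays no role in the argument, and we check it in Appendix~\ref{AppSmallest}.

\medskip
The prototype of Theorem~\ref{ThmAS} is Ax's theorem on the exponential function \cite{Ax}. Its analogue was obtained for the $j$-function in \cite{PT}, for pure Shimura varieties in \cite{MPT}, and for variations of pure Hodge structures in \cite{BT1}. Klingler conjectured the general statement \cite[Conj.~7.5]{Kli}, and it was established independently in \cite{GK} and \cite{Chiu1}. Apart from Ax's, these proofs rest on o-minimal point counting.

Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite[Thm.~A]{BCFN} then proved, by a differential method, an Ax--Schanuel theorem for flat algebraic principal bundles. It requires the structure group to be equal to the differential Galois group, and to be \emph{sparse}: no proper Lie subalgebra may be Zariski dense. Chiu \cite{Chiu2} and Bakker--Tsimerman \cite{BT2} deduced the mixed Ax--Schanuel theorem from it, together with stronger statements. This is the shortest earlier route that we know, and the closest to ours. More recently, Kowalski \cite[Thm.~4.1]{Kow} announced a joint result with Gogolok. It drops both hypotheses on the group, and its conclusion is expressed by an immersed analytic subgroup.

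\medskip
Our strategy is as follows. Let $\Pi$ be the period matrix in an algebraic frame adapted to the Hodge filtration. Let $Y\subseteq S\times\GL_n$ be a suitable open part of the Zariski closure of the graph of $\Pi$ along $\sZ$. On $Y$ we consider the multivalued map
\[
f(s,g)=\Pi(s)g^{-1}.
\]
The form $\omega=f^{-1}df$ is algebraic, and $f=1$ on a Zariski dense set. This forces the image of $\omega$ to be a fixed Lie algebra $\fh$ (Lemma~\ref{LemConstant}). Let $\fn$ be the Lie algebra of the algebraic monodromy group of $Y$. For a suitable $x\in p_{\cM}(\sZ)$ we compare the infinitesimal orbits of $x$ and obtain
\begin{equation}\label{EqChain}
\dim\sZ^{\Zar}-\dim\sZ\ \ge\ \dim\fh x\ \ge\ \dim\fn_\C x\ \ge\ \dim p_{\cM}(\sZ)^{\ws}.
\end{equation}

We prove these inequalities from right to left. The last one comes from the theorem of the fixed part, in Sections~\ref{SecMHS} and~\ref{SecVMHS}. After constructing $Y$ and $f$ in Section~\ref{SecPrep}, we prove the middle one in Section~\ref{SecBig}. The first one is the rank--nullity theorem, applied in Section~\ref{SecEnd}. Apart from textbook material, we quote only the three classical results collected in Theorem~\ref{ThmClassical}.

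\medskip
Several ingredients come from earlier work. The constancy of $\fh$ is the central idea of \cite{BCFN} and descends from \cite{Ax}; here it is read off from the constant rank theorem. Up to conventions, $f$ is the horizontal coordinate used in \cite{Kow}. Lifting $\sZ$ to a bundle of frames follows \cite{BT2}, and the relevance of the unipotence of the radical of the monodromy group was seen in \cite{Chiu2}. That a period map stays in a monodromy orbit is known; see \cite[Thm.~7.2]{GK}. We reprove it without quotient domains, by adapting the tangent space computation for Hodge loci in \cite[Prop.~17.1.2]{CMP} and \cite[App.~A]{GK}.

The proof is simpler than the route through \cite{BCFN} for two main reasons. First, we compare the dimensions of the \emph{orbits} of $\fh$ and $\fn$, and never the Lie algebras themselves (Lemma~\ref{LemOrbit}). For this it is enough that the monodromy matrices are values of $f$, which is evident. In contrast, \cite{Chiu2} and \cite{BT2} construct a principal bundle under the monodromy group or a quotient of it, prove by o-minimal methods that it is algebraic, and then check the hypotheses on its Galois group. (Its algebraicity could also be drawn from the Riemann--Hilbert correspondence.) All of these steps disappear. Second, we apply Hodge theory on $Y$ instead of on subvarieties of $S$. Hence we need no d\'evissage, no induction, and no algebraicity theorem for Hodge loci or weakly special subvarieties.

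\section{Mixed Hodge structures and weak Mumford--Tate domains}\label{SecMHS}

\subsection{Classifying space}
Let $V$ be a finite dimensional $\Q$-vector space with a weight filtration $W_\bullet$, bilinear forms $Q_k$ on the $\Gr^W_kV$, and prescribed Hodge numbers. The points of $\cM$ are the filtrations of $V_\C$ that define a mixed Hodge structure with these Hodge numbers, graded-polarized by the $Q_k$. Let $X$ be the flag variety of all filtrations of $V_\C$ with the same dimensions. Then $\cM^\vee$ is a locally closed subvariety of $X$. The group $\Gamma$ consists of rational automorphisms of $(V,W_\bullet,Q_k)$.

Put $\gl=\End(V_\C)$. An element $\xi\in\gl$ defines a tangent vector $\xi x$ at each $x\in X$, and this identifies $T_xX$ with $\gl/F^0_x\gl$. For a subspace $\mathfrak a\subseteq\gl$ we write $\mathfrak ax$ for its image in $T_xX$.

A \emph{tensor space} $\sT$ is a finite direct sum of spaces $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$. Each $x\in X$ induces a filtration $F^\bullet_x\sT$ of $\sT_\C$, which defines a mixed Hodge structure if $x\in\cM$. Recall that morphisms of mixed Hodge structures are strict for both filtrations \cite[2.3.5]{HodgeII}.

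We call a connected linear algebraic group \emph{character-free} if it has no non-trivial homomorphism to $\G_m$ over $\C$. By Chevalley's theorem, every $\Q$-subgroup $N$ of $\GL(V)$ is the stabilizer of a rational line in some tensor space $\sT$; see \cite[Prop.~3.1]{Del82}. If $N$ is character-free, it acts trivially on this line, and so
\begin{equation}\label{EqChevalley}
N \text{ is the pointwise stabilizer of } \sT^N \text{ in } \GL(V).
\end{equation}

\subsection{Weak Mumford--Tate domains}
The Mumford--Tate group $\MT(h)$ of $h\in\cM$ is the smallest $\Q$-subgroup of $\GL(V)$ whose complexification contains the torus that defines the Deligne bigrading of $h$. We use the following standard properties; see \cite[\S2]{And}. The group $\MT(h)$ is connected and preserves $W_\bullet$. Its image in $\GL(\Gr^WV)$ is reductive and preserves each $Q_k$ up to a scalar. A rational subspace of a tensor space is a mixed Hodge substructure at $h$ exactly when it is stable under $\MT(h)$.

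\begin{defn}\label{DefWMT}
A \emph{weak Mumford--Tate domain} is a subset of $\cM$ of the form
\[
\cD(N,h)=N(\R)^+R_u(N)(\C)\,h,
\]
with $h\in\cM$ and $N$ a normal $\Q$-subgroup of $\MT(h)$. Here $R_u$ denotes the unipotent radical.
\end{defn}

The connected real Lie group $N^+:=N(\R)^+R_u(N)(\C)$ does act on $\cM$. Indeed, $R_u(N)$ is unipotent and normal in $\MT(h)$, so it acts trivially on $\Gr^WV$, while $N(\R)^+$ multiplies each $Q_k$ by positive scalars.

If $E$ is a mixed Hodge substructure at $h$ of a tensor space $\sT$, we put $F^p_hE=E_\C\cap F^p_h\sT$ and
\[
\cM(E,h)=\{x\in\cM : F^p_hE\subseteq F^p_x\sT\text{ for all }p\}.
\]
This is a closed analytic subset of $\cM$.

\begin{lemma}\label{LemLocus}
Let $N$ be the pointwise stabilizer of $E$ in $\GL(V)$, with Lie algebra $\fn$. Assume that $N\subseteq\MT(h)$. Then $N$ is normal in $\MT(h)$, and $\cD(N,h)$ is the connected component of $\cM(E,h)$ through $h$. It is a closed complex submanifold of $\cM$, with tangent space $\fn_\C x$ at each of its points $x$.
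\end{lemma}

\begin{proof}
The group $\MT(h)$ preserves $E$, hence normalizes $N$. So $N^+$ acts on $\cM$. It preserves $C:=\cM(E,h)$ because it fixes $E_\C$ pointwise.

Let $x\in C$. Give $V$ and $\sT$ the mixed Hodge structures defined by $x$, and give $E$ the one defined by $h$. By the definition of $C$, the inclusion $E\to\sT$ is a morphism of mixed Hodge structures. Hence so is the map
\[
r\colon\End(V)\longrightarrow\Hom(E,\sT),\qquad \xi\longmapsto(t\mapsto\xi t),
\]
given by the Lie algebra action. Its kernel is $\fn$, which is therefore a mixed Hodge structure.

Suppose that $\xi x$ lies in the Zariski tangent space $T_xC$. Differentiating the conditions that define $C$ gives $\xi F^p_hE\subseteq F^p_x\sT$ for all $p$, that is, $r(\xi)\in F^0$. By strictness, $\xi\in\fn_\C+F^0_x\gl$. Thus $T_xC\subseteq\fn_\C x$.

Next, $\fn=W_0\fn$ since $N$ preserves $W_\bullet$. A pure Hodge structure $H$ of weight $0$ satisfies $H_\C=H_\R+F^0H$. Taking $H=\Gr^W_0\fn$, we get
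\[
\fn_\C=\fn_\R+W_{-1}\fn_\C+F^0_x\fn .
\]
Moreover $W_{-1}\fn\subseteq\Lie R_u(N)$, because it is the Lie algebra of the unipotent normal subgroup $\ker(N\to\GL(\Gr^WV))$. So $\fn_\C x=(\Lie N^+)x\subseteq T_xC$, and these three spaces are equal.

Near $x$, the analytic set $C$ lies in a complex submanifold $M$ of $\cM$ with $T_xM=T_xC$. The orbit map of $x$ sends a neighborhood of $1\in N^+$ into $C\cap M$, and as a map to $M$ it is a submersion at $1$. Hence $C$ agrees with $M$ near $x$, and $N^+x$ contains a neighborhood of $x$ in $C$. So $C$ is smooth and all $N^+$-orbits in $C$ are open. Being connected, they are the connected components of $C$.
\end{proof}

\section{Variations of mixed Hodge structures and the period map}\label{SecVMHS}

\subsection{Admissible variations and monodromy}
Let $Y$ be a smooth connected quasi-projective variety with an admissible graded-polarized variation of integral mixed Hodge structures. Denote by $\V$ its rational local system, by $(\cV,\nabla)$ the associated flat bundle, and by $\cF^\bullet$ the Hodge filtration. Admissibility is preserved by tensor operations and by algebraic pull-back \cite{SZ,Kas}.

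A \emph{marking} is an isomorphism $\tau$ from $\V$ to the constant local system $V$ that respects the weight filtrations and the polarizations. A marking over the universal cover $\widetilde Y$ gives a period map and a monodromy representation
\[
\phi\colon\widetilde Y\to\cM,\quad \phi(y)=\tau_y(\cF^\bullet_y),\qquad\qquad
\rho\colon\pi_1(Y)\to\GL(V),\quad \tau_{\gamma y}=\rho(\gamma)\tau_y .
\]
The \emph{connected algebraic monodromy group} $N$ is the identity component of the Zariski closure of the image of $\rho$. This image consists of rational points, so taking the closure over $\C$ gives $N_\C$. Put $\fn=\Lie N$.

\begin{thm}\label{ThmClassical}
In this situation the following hold.
\begin{enumerate}
\item[(i)] \textup{(Deligne, Schmid, Kashiwara)} The bundle $\cV$ has an algebraic structure for which $\nabla$ and the subbundles $\cF^p$ are algebraic.
\item[(ii)] \textup{(Steenbrink--Zucker)} In every tensor space, the vectors fixed by $\rho(\pi_1(Y))$ form a mixed Hodge substructure at each $\phi(y)$. Its Hodge filtration does not depend on $y\in\widetilde Y$.
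\item[(iii)] \textup{(Deligne, Andr\'e)} We have $N\subseteq\MT(\phi(y))$ for very general $y\in\widetilde Y$. The radical of $N$ is unipotent; in particular, $N$ is character-free.
\end{enumerate}
\end{thm}

Part (i) follows by GAGA from the extension of $\cF^\bullet$ to Deligne's canonical extension, which may be checked on a finite \'etale cover; see \cite[II.5]{Del70} and \cite[Prop.~1.11.3]{Kas}. Part (ii) is the theorem of the fixed part \cite[Prop.~4.19]{SZ}; see \cite[\S5]{And} for a base of any dimension. Part (iii) is \cite[Lem.~4, Thm.~1 and Cor.~2]{And}.

\subsection{The monodromy orbit}

\begin{prop}\label{PropMonodromy}
There is a weak Mumford--Tate domain $\cD$ containing $\phi(\widetilde Y)$ which is closed analytic in $\cM$ and satisfies $\dim\cD=\dim\fn_\C x$ for all $x\in\cD$.
\end{prop}

\begin{proof}
Passing to a finite \'etale cover of $Y$ changes neither $\phi$ nor $N$. So we may assume that $\rho(\pi_1(Y))$ is a Zariski dense subgroup of $N$. By Theorem~\ref{ThmClassical}(iii), we can choose $\sT$ as in \eqref{EqChevalley} and $h\in\phi(\widetilde Y)$ with $N\subseteq\MT(h)$. By Theorem~\ref{ThmClassical}(ii), the space $E=\sT^N$ is a mixed Hodge substructure at $h$, and $\phi(\widetilde Y)\subseteq\cM(E,h)$. Since $\widetilde Y$ is connected, Lemma~\ref{LemLocus} shows that $\cD=\cD(N,h)$ has the required properties.
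\end{proof}

\section{Preparation}\label{SecPrep}

We return to the variation on $S$ and to the set $\sZ$ of Theorem~\ref{ThmAS}.

\subsection{The period matrix}
Let $s_0\in S$ be the image of a smooth point of $\sZ$, and fix a flag $o\in X$. By Theorem~\ref{ThmClassical}(i), on some affine neighborhood $S^\circ$ of $s_0$ there is an algebraic trivialization
\[
e\colon V_\C\otimes\cO_{S^\circ}\xrightarrow{\ \sim\ }\cV|_{S^\circ}\qquad\text{with}\qquad e_s(o)=\cF^\bullet_s\quad\text{for all }s .
\]
In this trivialization $\nabla=d+A$, where $A$ is an algebraic $\gl$-valued $1$-form. For every local marking $\tau$, the period matrix $\Pi=\tau\circ e$ takes values in $\GL(V_\C)$ and satisfies
\begin{equation}\label{EqPi}
\Pi^{-1}d\Pi=A,\qquad \Pi(s)o=\tau_s(\cF^\bullet_s).
\end{equation}

Let $B\subseteq S^\circ$ be a ball around $s_0$. Over $B$, the set $\Delta$ is the union of the graphs of the maps $s\mapsto\tau_s(\cF^\bullet_s)$, where $\tau$ runs through a $\Gamma$-orbit of markings. These graphs are closed and countable in number. By Baire's theorem, one of them contains a non-empty open subset $Z$ of the smooth locus of $\sZ$, which we take to be a ball. From now on $\tau$ and $\Pi$ refer to this marking, and we put $\phi_B(s)=\Pi(s)o$. Thus $Z$ lies in the graph of $\phi_B\colon B\to\cM$.

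Let $\overline Z$ be the Zariski closure of $Z$ in $S\times X$. Since $\cM^\vee$ is locally closed in $X$, we have
\begin{equation}\label{EqDim}
\dim\sZ^{\Zar}-\dim\sZ\ \ge\ \dim\overline Z-\dim Z .
\end{equation}

\subsection{The auxiliary variety}
Consider the maps
\[
Z\xrightarrow{\ \iota\ }S^\circ\times\GL(V_\C)\xrightarrow{\ \psi\ }S\times X,\qquad
\iota(s,x)=(s,\Pi(s)),\quad \psi(s,g)=(s,go).
\]
Their composite is the inclusion of $Z$. Let $\overline Y$ be the Zariski closure of $\iota(Z)$. By the identity theorem, $\overline Y$ is irreducible, and the image of every non-empty open subset of $Z$ is Zariski dense in it. The morphism $\psi$ maps $\overline Y$ dominantly to $\overline Z$.

On $S^\circ\times\GL(V_\C)$ we have the algebraic $\gl$-valued $1$-form
\[
\omega=gAg^{-1}-dg\,g^{-1}.
\]
Choose a smooth dense Zariski open subset $Y\subseteq\overline Y$ such that the linear maps $\omega\colon T_yY\to\gl$ have constant rank and $\psi(Y)$ lies in the smooth locus of $\overline Z$. Replacing $Z$ by a smaller ball, we may assume that $\iota(Z)\subseteq Y$. Fix a lift $\tilde\iota\colon Z\to\widetilde Y$ of $\iota$ to the universal cover.

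Pull the variation back along the projection $Y\to S$. Let $\widetilde B$ be the connected component of the preimage of $B$ in $\widetilde Y$ that contains $\tilde\iota(Z)$. The marking $\tau$ extends uniquely from $\widetilde B$ to $\widetilde Y$. We denote by $\phi$, $\rho$, $N$ and $\fn$ the objects attached to it in Section~\ref{SecVMHS}. Finally, for $y\in\widetilde Y$ lying over $(s,g)\in Y$, put
\[
f(y)=\tau_y\circ e_s\circ g^{-1}\in\GL(V_\C).
\]
By \eqref{EqPi} and the definitions, the holomorphic map $f$ satisfies
\begin{equation}\label{Eqf}
f^{-1}df=\omega,\qquad f\circ\tilde\iota=1,\qquad f(\gamma y)=\rho(\gamma)f(y)\quad\text{for }\gamma\in\pi_1(Y),
\end{equation}
as well as
\begin{equation}\label{EqPhi}
\phi(y)=\phi_B(s)=f(y)\cdot go\qquad\text{for }y\in\widetilde B\text{ lying over }(s,g).
\end{equation}

\section{Bigness of the infinitesimal orbit}\label{SecBig}

This section proves the middle inequality of \eqref{EqChain}.

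\begin{prop}\label{PropBig}
For all $y\in Y$ and $x\in X$ we have $\dim\,\omega(T_yY)x\ge\dim\fn_\C x$.
\end{prop}

The \emph{algebraic hull} of a Lie subalgebra $\fh\subseteq\gl$ is the smallest algebraic subgroup of $\GL(V_\C)$ whose Lie algebra contains $\fh$. It exists and is connected. We refer to \cite[\S7]{Bor} for this and for the correspondence between groups and Lie algebras in characteristic zero.

\subsection{The image of $\omega$}

\begin{lemma}\label{LemConstant}
The subspace $\fh=\omega(T_yY)$ of $\gl$ does not depend on $y\in Y$. It is a Lie subalgebra, and $f$ takes its values in the algebraic hull $G$ of $\fh$.
\end{lemma}

\begin{proof}
Since $df=f\omega$, the map $f$ has constant rank. By the constant rank theorem, a given point of $\tilde\iota(Z)$ has an open neighborhood $U\subseteq\widetilde Y$ which $f$ maps submersively onto a submanifold $\Sigma$ of $\GL(V_\C)$. At every $y\in U\cap\tilde\iota(Z)$ we have $f(y)=1$, and hence
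\[
\omega(T_y\widetilde Y)=df(T_y\widetilde Y)=T_1\Sigma .
\]
Now $y\mapsto\omega(T_yY)$ is an algebraic morphism from $Y$ to a Grassmannian. We have just seen that it is constant on the image of a non-empty open subset of $Z$. This image is Zariski dense, so the morphism is constant.

As $\omega|_Y$ takes its values in the fixed vector space $\fh$, so does its exterior derivative. Differentiating $\omega=f^{-1}df$ gives $d\omega(v,w)=-[\omega(v),\omega(w)]$ for $v,w\in T_yY$. Therefore $[\fh,\fh]\subseteq\fh$.

Since $f^{-1}df$ takes its values in $\Lie G$, the map $y\mapsto f(y)G$ from $\widetilde Y$ to $\GL(V_\C)/G$ has zero differential, and so it is constant. As $f$ takes the value $1$, we get $f(\widetilde Y)\subseteq G$.
\end{proof}

\subsection{Comparison of orbits}
A Lie algebra need not contain the Lie algebra of a character-free subgroup of its hull. For example, the diagonal line in $\Lie(\G_a\times\G_m)$ does not contain $\Lie\G_a$. Nevertheless, its orbits are at least as large.

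\begin{lemma}\label{LemOrbit}
Let $\fh\subseteq\gl$ be any Lie subalgebra, $G$ its algebraic hull, and $K\subseteq G$ a character-free algebraic subgroup. Then $\dim\fh x\ge\dim(\Lie K)x$ for every $x\in X$.
\end{lemma}

\begin{proof}
Put $\fg=\Lie G$ and $\fg'=[\fg,\fg]$. We first recall Chevalley's proof that $\fg'\subseteq\fh$; see \cite[7.9]{Bor}. For a subspace $\mathfrak b$ of $\gl$ containing $\fh$, the set $\{\xi:[\xi,\mathfrak b]\subseteq\fh\}$ is the Lie algebra of the algebraic group $\{g:(\Ad g-1)\mathfrak b\subseteq\fh\}$. So it contains $\fg$ as soon as it contains $\fh$. Taking $\mathfrak b=\fh$ gives $[\fg,\fh]\subseteq\fh$. Taking $\mathfrak b=\fg$ then gives $[\fg,\fg]\subseteq\fh$.

Let $G_x$ be the stabilizer of $x$ in $G$. The quotient of $G$ by the closed normal subgroup $[G,G]G_x$ is linear, connected and commutative. It is therefore isomorphic to $\G_m^a\times\G_a^b$ for some $a$ and $b$. On Lie algebras this gives
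\[
\fg x/\fg'x\ \simeq\ \fg/(\fg'+\Lie G_x)\ \simeq\ \Lie\G_m^a\oplus\Lie\G_a^b .
\]
The group $K$ maps trivially to $\G_m^a$, so
\[
\dim(\Lie K)x\le\dim\fg'x+b .
\]
On the other hand, $\fh$ maps onto $\Lie\G_a^b$. Otherwise its image would be the Lie algebra of a proper vector subgroup of $\G_a^b$, and the preimage of that subgroup would contradict the minimality of $G$. Since $\fh x\supseteq\fg'x$, it follows that
\[
\dim\fh x\ge\dim\fg'x+b. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropBig}]
Let $\fh$ and $G$ be as in Lemma~\ref{LemConstant}, and let $y_0\in\tilde\iota(Z)$. By \eqref{Eqf}, we have $\rho(\gamma)=f(\gamma y_0)\in G$ for every $\gamma\in\pi_1(Y)$. Hence $N_\C\subseteq G$. This subgroup is character-free by Theorem~\ref{ThmClassical}(iii), so Lemma~\ref{LemOrbit} applies to it.
\end{proof}

\section{End of the proof}\label{SecEnd}

\begin{proof}[Proof of Theorem~\ref{ThmAS}]
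Fix a point $z=(s,x)\in Z$, and consider the linear map
\[
\nu\colon T_z\overline Z\subseteq T_sS\oplus T_xX\longrightarrow T_xX,\qquad \nu(a,b)=d\phi_B(a)-b .
\]
Its kernel contains $T_zZ$, because $Z$ lies in the graph of $\phi_B$.

Let $v\in T_{\iota(z)}Y$, and write $d\psi(v)=(a,b)\in T_z\overline Z$. Differentiate \eqref{EqPhi} in the direction $v$ at the point $\tilde\iota(z)$, where $f=1$. This gives
\[
d\phi_B(a)=\omega(v)x+b,\qquad\text{that is,}\qquad \nu(d\psi(v))=\omega(v)x .
\]
So the image of $\nu$ contains $\omega(T_{\iota(z)}Y)x$. By the choice of $Y$, the point $z=\psi(\iota(z))$ is a smooth point of $\overline Z$. The rank--nullity theorem and Proposition~\ref{PropBig} now yield
\begin{equation}\label{EqFinal}
\dim\overline Z-\dim Z\ \ge\ \operatorname{rank}\nu\ \ge\ \dim\fn_\C x .
\end{equation}

Let $\cD$ be the weak Mumford--Tate domain given by Proposition~\ref{PropMonodromy} for the variation on $Y$. By \eqref{EqPhi}, it contains $\phi(\tilde\iota(Z))=p_{\cM}(Z)$. In particular $x\in\cD$, so $\dim\cD=\dim\fn_\C x$. The closed analytic subset $\sZ\cap p_{\cM}^{-1}(\cD)$ of $\sZ$ contains the open set $Z$. Since $\sZ$ is irreducible, we get $p_{\cM}(\sZ)\subseteq\cD$. Combining this with \eqref{EqDim} and \eqref{EqFinal}, we conclude that
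\[
\dim\sZ^{\Zar}-\dim\sZ\ \ge\ \dim\cD\ \ge\ \dim p_{\cM}(\sZ)^{\ws}. \qedhere
\]
\end{proof}

\appendix

\section{The smallest weak Mumford--Tate domain}\label{AppSmallest}

We check that $p_{\cM}(\sZ)^{\ws}$ is well defined. Only Section~\ref{SecMHS} is used.

\begin{lemma}\label{LemAll}
Every weak Mumford--Tate domain $\cD(N,h)$ is the connected component through $h$ of some $\cM(E,h)$, where $E$ satisfies the hypothesis of Lemma~\ref{LemLocus}. In particular, it is a closed connected complex submanifold of $\cM$.
\end{lemma}

\begin{proof}
Put $P=\MT(h)$. We may assume that $N$ is connected. The group $N_1=R_u(N)[N,N]$ is character-free and normal in $P$. Choose $\sT$ as in \eqref{EqChevalley} for $N_1$, and put $E=\sT^{N_1}$. This space is $P$-stable, so Lemma~\ref{LemLocus} shows that $\cD(N_1,h)$ is the component of $\cM(E,h)$ through $h$.

The torus $N/N_1$ is normal in the connected group $P/N_1$, hence central. So the action of $N$ on $E$ commutes with that of $P$, and therefore preserves each $F^p_hE$. For $g\in N^+$ we get $F^p_hE=gF^p_hE\subseteq F^p_{gh}\sT$. Thus $\cD(N,h)$ is a connected subset of $\cM(E,h)$. It contains $\cD(N_1,h)$, so the two are equal.
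\end{proof}

\begin{prop}
Let $\sZ$ be an irreducible complex analytic space and $q\colon\sZ\to\cM$ a holomorphic map. Then there is a smallest weak Mumford--Tate domain containing $q(\sZ)$.
\end{prop}

\begin{proof}
For a rational line $L$ in a tensor space $\sT$ and an integer $p$, the condition $L\subseteq F^p_{q(z)}\sT$ defines a closed analytic subset of $\sZ$. There are countably many such subsets. By Baire's theorem, some $z\in\sZ$ lies in none of the proper ones. Put $h=q(z)$, and choose a line $L$ whose stabilizer is $\MT(h)$. By the choice of $z$, we have $q(\sZ)\subseteq\cM(L,h)$. As $q(\sZ)$ is connected, Lemma~\ref{LemLocus} shows that some weak Mumford--Tate domain contains it.

Let $\cD_1$ be such a domain of minimal dimension, and let $\cD_2$ be any other. By Lemma~\ref{LemAll}, each $\cD_i$ is a component of some $\cM(E_i,h_i)$. Since $h\in\cM(E_i,h_i)$, strictness shows that $E_i$ is a mixed Hodge substructure at $h$, with the same Hodge filtration as at $h_i$. So we may take $h_i=h$.

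Apply Lemma~\ref{LemLocus} to $E=L\oplus E_1\oplus E_2$, inside the direct sum of the three tensor spaces. The component of $\cM(E,h)$ through $h$ is then a weak Mumford--Tate domain $\cD_3$ with $q(\sZ)\subseteq\cD_3\subseteq\cD_1\cap\cD_2$. By minimality, $\cD_3$ is a closed submanifold of full dimension in the connected manifold $\cD_1$. Hence $\cD_1=\cD_3\subseteq\cD_2$.
\end{proof}

\end{document}
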